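\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\Spec{\operatorname{Spec}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Br{\operatorname{Br}}
\newcommand\trdeg{\operatorname{tr\,deg}}
\newcommand\ed{\operatorname{ed}}
\newcommand\edh{\operatorname{ed}^{\mathrm h}}
\newcommand\edl{\operatorname{ed}^{\mathrm{loc}}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\Bun{\mathrm{Bun}^{\mathrm{ss}}}
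\newcommand\ZZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}

\begin{document}

\title[Essential dimension of families]{Essential dimension of families of curves\\ and other moduli problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The essential dimension of an algebraic stack counts the parameters needed to define its objects over fields. We count the parameters needed to define its \emph{families}, locally on the base. For the Nisnevich topology we prove an exact formula in terms of residual gerbes. It holds for every algebraic stack in characteristic $0$, with no hypothesis on singularities or stabilizers. The answer is $4g-3+n$ for stable pointed curves and $g(g+3)/2$ for principally polarized abelian varieties. For semistable bundles of rank $r$ and degree $d$ on a curve of genus $g\ge 2$ it is $(g-1)r^2+\gcd(r,d)^2$. We also determine, for $g\ge6$, which moduli points carry a curve of genus $g$ whose fields of definition need $3g-3$ parameters.
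\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $k$ is a field of characteristic $0$. Our starting point is a question about families.

\begin{question}\label{q}
What is the least $d$ such that every family of stable curves of genus $g$ over a $k$-scheme is, locally on its base, the pullback of a family whose base is a $k$-scheme of finite type and dimension at most $d$?
\end{question}

For the \'etale topology the answer is $3g-3$. Brosnan, Reichstein and Vistoli proved that the answer is again $3g-3$, for $g\ge3$, if only families over fields are considered \cite[Theorem 1.2]{BRV}. For the Zariski and the Nisnevich topologies the answer is larger.

In \S\ref{s.def} we attach two numbers to an algebraic stack $\cX$. The first, $\edl\cX$, is defined using local rings, and the second, $\edh\cX$, using henselian local rings. They satisfy
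\[
\ed\cX\le\edh\cX\le\edl\cX ,
\]
where $\ed\cX$ is the essential dimension of \cite{BRV}. Write $\cM_{g,n}$ and $\overline\cM_{g,n}$ for the stacks of smooth and of stable pointed curves, $\cH_g$ for the stack of hyperelliptic curves, and $\cA_g$ for the stack of principally polarized abelian varieties.

\begin{theorem}\label{t.values}
Assume $2g-2+n>0$ wherever $n$ occurs. For each stack $\cX$ below, $\edh\cX=\edl\cX$, and the common value is
\[
\begin{cases}
4g-3+n & \text{if }\cX=\overline\cM_{g,n};\\
g(g+3)/2 & \text{if }\cX=\cA_g;\\
2g+1 & \text{if }\cX=\cH_g,\ g\ge2\text{ even};\\
2g+2 & \text{if }\cX=\cH_g,\ g\ge3\text{ odd};\\
9 & \text{if }\cX=\cM_3;\\
3g-2+n & \text{if }\cX=\cM_{g,n},\ 1\le n\le 2g+2;\\
3g-3+n & \text{if }\cX=\cM_{g,n},\ n>2g+2.
\end{cases}
\]
\end{theorem}

Thus the answer to Question~\ref{q} is $4g-3$ in both topologies. For smooth unpointed curves the arithmetic of $g-1$ enters.

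\begin{theorem}\label{t.smooth}
Let $g\ge4$, and let $2^b$ be the largest power of $2$ dividing $g-1$.
\begin{enumerate}[\upshape(a)]
\item We have $3g-3+2^b\le\edh\cM_g\le4g-4$. In particular $\edh\cM_g=4g-4$ if $g-1$ is a power of $2$.
\item Suppose $g\ge6$, and let $x$ be a point of $\cM_g$ other than the generic point. Some curve over a field with moduli point $x$ has essential dimension $3g-3$ if and only if $g-1$ is a power of $2$ and $x$ is the generic point of the bielliptic locus.
\end{enumerate}
\end{theorem}

For vector bundles on a curve, Biswas, Dhillon and Hoffmann \cite{BDH} computed the essential dimension over fields, conditionally on the conjecture of Colliot-Th\'el\`ene, Karpenko and Merkurjev on Severi--Brauer varieties \cite{CTKM}. For families no conjecture is needed.

\begin{theorem}\label{t.bun}
Let $k$ be algebraically closed. Let $\Bun_{r,d}$ be the stack of semistable bundles of rank $r$ and degree $d$ on a smooth projective curve of genus $g\ge2$. Then
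\[
\edh\Bun_{r,d}=(g-1)r^2+\gcd(r,d)^2 .
\]
\end{theorem}

These computations rest on the following general result. For a point $x$ of $\cX$, let $\cG_x$ be the residual gerbe, $k(x)$ its residue field, and $a(x)$ the dimension of the automorphism group at $x$.

\begin{theorem}\label{t.formula}
For every algebraic stack $\cX$ locally of finite type over $k$,
\[
\edh\cX=\sup_{x\in|\cX|}\bigl(\dim_x\cX+a(x)+\ed_{k(x)}\cG_x\bigr).
\]
\end{theorem}

The genericity theorem \cite[Theorem 6.1]{BRV} and its extensions \cite{RV,BV} reduce the essential dimension of a smooth stack to that of the generic gerbe, under hypotheses on the stabilizers. Theorem~\ref{t.formula} needs no such hypotheses, but every point contributes to it. For instance, when $g\ge4$ the invariant $\edh$ takes three different values on $\overline\cM_g$, on $\cM_g$, and on the locus of smooth curves without automorphisms.

The notions used here have precedents. Families that locally induce all others appear in Newstead's local universal property \cite{Newstead}. Lifting torsors over local rings is the theme of \cite{Saltman}, and essential dimension over a local base is studied in \cite{Tossici}. Smooth atlases through which all field-valued points lift come from \cite[Th\'eor\`eme 6.3]{LMB}; they are the smooth-Nisnevich atlases of \cite{Pirisi,CD}. Theorem~\ref{t.formula} computes the least dimension of such an atlas (Corollary~\ref{c.atlas}). I have not found this formula, or the values above, in the literature.

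This paper falls short of the main problem raised in \cite{BRV}, namely the essential dimension of a gerbe whose index is not a prime power \cite[(4.3)]{BRV}. Theorem~\ref{t.bun} avoids that problem and does not solve it. The exact value of $\edh\cM_g$ is also left open when $g\ge 4$ and $g-1$ is not a power of $2$.

\section{Essential dimension over local rings}\label{s.def}

Algebraic stacks are understood as in \cite{LMB}, and are locally of finite type over $k$.

\begin{definition}
Let $R$ be a $k$-algebra and $\xi\in\cX(R)$. We define $\ed\xi$ as the least dimension of a finitely generated $k$-algebra $A$ such that $\xi$ is isomorphic to the pullback of an object of $\cX(A)$ along some homomorphism $A\to R$.

We let $\edl\cX$ be the supremum of $\ed\xi$ over all local $k$-algebras $R$ and all $\xi\in\cX(R)$. We let $\edh\cX$ be the same supremum, taken over henselian local $R$ only.
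\end{definition}

When $R$ is a field, $\ed\xi$ is the least transcendence degree of a field of definition, as in \cite{BRV}. Since $\cX$ commutes with filtered colimits of rings, $\edl\cX\le d$ means that every family is induced, Zariski locally, from a base of dimension at most $d$. The condition $\edh\cX\le d$ has the same meaning for the Nisnevich topology.

We recall some facts on points from \cite[Chapter 11]{LMB}. Let $x\in|\cX|$. A dense open substack $\cZ$ of the reduced closure of $x$ is a gerbe over an integral scheme. The field $k(x)$ is the function field of that scheme, and $\cG_x$ is the generic fiber. Every morphism $\Spec L\to\cX$ with image $x$ factors through $\cG_x$. Hence the corresponding object $\eta$ satisfies
\begin{equation}\label{e.point}
\ed_k\eta=\trdeg_kk(x)+\ed_{k(x)}\eta .
\end{equation}

Let $U$ be a scheme of finite type, and let $U\to\cX$ be smooth of relative dimension $r$. If $u\in U$ lies over $x$, then
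\[
\dim_uU=\dim_x\cX+r ,
\]
where $\dim_uU$ is the largest dimension of an irreducible component of $U$ through $u$. Put $U_x=U\times_\cX\cG_x$. Automorphism groups are smooth in characteristic $0$, so $U_x$ is smooth over $k(x)$, of pure dimension $r-a(x)$. Its local ring at $u$ is that of $U\times_\cX\cZ$, and is therefore a quotient of $\cO_{U,u}$.

We will use the following known results.
\begin{enumerate}[(F1)]
\item Essential dimension does not increase under extension of the base field \cite[Proposition 2.8]{BRV}.
\item If $\cY\to\cX$ is representable and of finite type, with fibers of dimension $0$, then $\ed\cY\le\ed\cX$ \cite[Theorem 3.2]{BRV}.
\item A $\mu_2$-gerbe over a field has essential dimension equal to the index of its Brauer class \cite[Theorem 1.3]{BRV}.
\item The group $(\ZZ/2)^m$ has essential dimension $m$ over $k$ \cite[Theorem 6.1]{BR}.
\end{enumerate}
Recall also that the index in (F3) is the greatest common divisor of the ranks of the vector bundles on the gerbe on which $\mu_2$ acts with weight one.

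\section{Atlases and residual gerbes}

This section proves Theorem~\ref{t.formula}. The first lemma constructs charts that are as small as possible.

\begin{lemma}\label{l.slice}
Let $x\in|\cX|$ and $\eta\in\cG_x(L)$, where $L/k(x)$ is finitely generated of transcendence degree $e$. There exist an affine scheme $U$, a smooth morphism $U\to\cX$ of relative dimension $a(x)+e$, and a point $u\in U$ with residue field $L$, such that $\Spec k(u)\to\cX$ is $\eta$.
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 6.3]{LMB}, $\eta$ factors through a smooth morphism $V\to\cX$ with $V$ affine. We may assume that its relative dimension $r$ is constant. Using generators of $L$ as additional coordinates, replace $V$ by $V\times\mathbb A^N$. The image $u\in V$ of $\Spec L$ then has residue field $L$.

The ring $\cO_{V_x,u}$ is regular of dimension $c=r-a(x)-e$, and is a quotient of $\cO_{V,u}$. After shrinking $V$, choose functions $f_1,\dots,f_c$ on $V$ that restrict to a regular system of parameters of $\cO_{V_x,u}$. Let $U\subset V$ be their zero scheme. Since $L/k(x)$ is separable, $df_1,\dots,df_c$ are linearly independent in $\Omega^1_{V_x/k(x)}$ at $u$.

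Let $\Spec\Omega\to\cG_x$ be a geometric point. The fiber of $V\to\cX$ over it is a torsor over $V_x\otimes_{k(x)}\Omega$ under a smooth group. So the $df_i$ remain independent on this fiber at all points above $u$. Apply the Jacobian criterion after base change to an atlas of $\cX$. It shows that $U\to\cX$ is smooth at $u$, of relative dimension $r-c=a(x)+e$. It remains to shrink $U$.
\end{proof}

\begin{lemma}\label{l.hensel}
Let $U\to\cX$ be a smooth morphism from a scheme, and let $R$ be a henselian local $k$-algebra with residue field $L$. If the restriction of $\xi\in\cX(R)$ to $L$ lifts to $U$, then $\xi$ lifts to $U$.
\end{lemma}

\begin{proof}
We may assume that $U$ is affine. The algebraic space $U\times_\cX\Spec R$ is smooth over $R$ and has an $L$-point. By \cite[Th\'eor\`eme 6.3]{LMB}, this point lifts to an affine scheme that is smooth over the space, and hence over $R$. Hensel's lemma extends it to an $R$-point.
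\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.formula}]
\emph{The upper bound.} Let $R$ be henselian with residue field $L'$, and let $\xi\in\cX(R)$ have its closed fiber at $x$. The closed fiber descends to a finitely generated subextension $L$ of $L'/k(x)$, of transcendence degree $e\le\ed_{k(x)}\cG_x$. Apply Lemma~\ref{l.slice} to the descended object, and shrink $U$ so that $\dim U=\dim_uU$. By Lemma~\ref{l.hensel}, $\xi$ is pulled back from $U$. Therefore
\[
\ed\xi\le\dim U=\dim_x\cX+a(x)+e .
\]

\emph{The lower bound.} Fix $x$, and take any object of $\cG_x$ over a field. Let $e$ be its essential dimension over $k(x)$. It descends to an object $\eta\in\cG_x(L)$, where $L/k(x)$ is finitely generated of transcendence degree $e$. By minimality, $\eta$ descends to no subextension of smaller transcendence degree.

Take $(U,u)$ from Lemma~\ref{l.slice}, and let $\xi$ be the induced object over the henselization $R$ of $\cO_{U,u}$. We claim that
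\begin{equation}\label{e.lower}
\ed\xi\ge\dim_uU=\dim_x\cX+a(x)+e .
\end{equation}

Suppose that $\xi$ is pulled back from an affine $k$-scheme $S$ of finite type. Replace $(U,u)$ by a suitable \'etale neighborhood with the same residue field. Then $U\to\cX$ factors, up to isomorphism, as $U\to S\to\cX$. Let $s\in S$ be the image of $u$. We have $k(x)\subset k(s)\subset L$, and $\eta$ descends to $k(s)$. Hence $\trdeg_{k(x)}k(s)=e$.

Any point $u'$ of the fiber $U_s$ lies over $x$. It is therefore a point of $U_x$, which has dimension $e$ over $k(x)$. So $\trdeg_{k(x)}k(u')\le e$, and $k(u')$ is algebraic over $k(s)$. Thus $U_s$ has dimension $0$, and
\[
\dim_uU\le\dim_sS+\dim_uU_s\le\dim S .
\]
This proves \eqref{e.lower}. Taking the supremum over all objects of all $\cG_x$ completes the proof.
\end{proof}

\begin{corollary}\label{c.atlas}
The number $\edh\cX$ is the least dimension of a scheme $U$ with a smooth morphism $U\to\cX$ such that $U(L)\to\cX(L)$ is essentially surjective for every field $L/k$.
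\end{corollary}

\begin{proof}
By Lemma~\ref{l.hensel}, any such $U$ has dimension at least $\edh\cX$. Conversely, take the disjoint union of the charts of Lemma~\ref{l.slice}, for objects over finitely generated fields of definition of minimal transcendence degree. Shrink each chart so that $\dim U=\dim_uU$. The union has the lifting property, and its dimension is at most $\edh\cX$ by Theorem~\ref{t.formula}.
\end{proof}

\begin{example}
For the classifying stack of an algebraic group $G$, the terms $\dim_x\cX$ and $a(x)$ cancel. So $\edh\cB G=\ed G$.
\end{example}

\section{Stable curves, hyperelliptic curves and abelian varieties}

Call a vector bundle on a stack \emph{faithful} if every geometric automorphism group acts faithfully on its fiber.

\begin{lemma}\label{l.bounds}
Let $\cX$ be a separated Deligne--Mumford stack of finite type and pure dimension $D$, whose coarse moduli space is a scheme.
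\begin{enumerate}[\upshape(a)]
\item If $\cX$ has a faithful vector bundle $\cE$ of rank $m$, then $\edl\cX\le D+m$, and $\ed_{k(x)}\cG_x\le m$ for all $x$.
\item If $(\ZZ/2)^m$ acts faithfully on an object of $\cX(k)$, then $\edh\cX\ge D+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be the open substack of the total space of $\cE$ where stabilizers are trivial. The coarse space of the total space is affine over that of $\cX$, so it is a scheme. It contains $U$ as an open subscheme, and $\dim U=D+m$.

Let $R$ be local with residue field $L$, and let $\xi\in\cX(R)$. In the geometric closed fiber of $\xi^*\cE$, the vectors with non-trivial stabilizer form a finite union of proper subspaces. Since $L$ is infinite, some $L$-rational vector avoids this union. Lift it to a section of $\xi^*\cE$. This gives a lift $\Spec R\to U$ of $\xi$, and the lift factors through an affine open subscheme. So $\edl\cX\le D+m$. The bound for $\cG_x$ now follows from Theorem~\ref{t.formula}.

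(b) Let $x$ be the corresponding point. Then $k(x)=k$, and there is a finite representable morphism $\cB(\ZZ/2)^m\to\cG_x$. By (F2) and (F4), $\ed_k\cG_x\ge m$. Apply Theorem~\ref{t.formula}.
\end{proof}

\begin{lemma}\label{l.hodge}
The Hodge bundle on $\overline\cM_{g,n}$ is faithful.
\end{lemma}

\begin{proof}
Suppose first that $n=0$. The automorphism group of a stable curve $C$ acts faithfully on $\Pic^0C$ by \cite[Theorem 1.13]{DM}. In characteristic $0$ it then acts faithfully on the Lie algebra $H^1(C,\cO_C)$, and so on the dual space $H^0(C,\omega_C)$.

If $n\ge1$, attach an elliptic curve at each marked point to get a stable curve $C'$ of genus $g+n\ge2$. An automorphism of the pointed curve extends by the identity on the new components. If it acts trivially on $H^1(C,\cO_C)$, then the extension acts trivially on $H^1(C',\cO_{C'})$. By the first case it is the identity.
\end{proof}

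\begin{proof}[Proof of Theorem~\ref{t.values}]
We apply Lemma~\ref{l.bounds} to each stack.

\smallskip
\emph{Stable curves.} The Hodge bundle is faithful of rank $g$. For the lower bound, attach $g$ elliptic tails to an $n$-pointed projective line. When $(g,n)=(1,1)$ use an elliptic curve instead, and when $(g,n)=(2,0)$ use two elliptic curves glued at their origins. In every case, multiplication by $-1$ on the elliptic components generates $(\ZZ/2)^g$. The value is $(3g-3+n)+g$.

\smallskip
\emph{Abelian varieties.} The Lie algebra of the universal family is a faithful bundle of rank $g$. The group $(\ZZ/2)^g$ acts on a product of $g$ elliptic curves and preserves the product polarization. The value is $g(g+1)/2+g$.

\smallskip
\emph{Hyperelliptic curves.} The stack $\cH_g$ has dimension $2g-1$. By \cite{AV} it is the quotient of a scheme by $\GL_2/\mu_{g+1}$. This group is isomorphic to $\GL_2$ if $g$ is even, and to $\mathbb G_m\times\PGL_2$ if $g$ is odd. These groups have faithful representations of dimension $2$ and $3$ respectively, which gives the upper bounds.

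For even $g$ the lower bound holds because $\ed\cH_g=2g+1$ \cite[Theorem 7.2]{BRV}. For odd $g$ consider the curve
\[
y^2=\prod_{i=1}^{(g+1)/2}(t^4-c_it^2+1),
\]
where the $c_i\in k\smallsetminus\{\pm2\}$ are distinct. The three involutions
\[
(t,y)\mapsto(t,-y),\qquad (t,y)\mapsto(-t,y),\qquad (t,y)\mapsto(1/t,\,y/t^{g+1})
\]
commute, since $g+1$ is even. They generate $(\ZZ/2)^3$.

\smallskip
\emph{Genus three.} The Hodge bundle and the curve just constructed give the value $6+3$.

\smallskip
\emph{Smooth pointed curves.} A non-trivial automorphism of a smooth curve of genus $g$ fixes at most $2g+2$ points. So $\cM_{g,n}$ is a scheme when $n>2g+2$. Suppose that $1\le n\le2g+2$; then $g\ge1$. The cotangent line at the first marked point is a faithful line bundle. For the lower bound, take a double cover of $\mathbb P^1$ with $2g+2$ rational branch points, and mark $n$ of its ramification points.
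\end{proof}

\section{Bielliptic curves and the stack $\cM_g$}

Fix $g\ge4$, and let $2^b$ be the largest power of $2$ dividing $g-1$.

\begin{lemma}\label{l.gminus1}
Every point $x$ of $\cM_g$ satisfies $\ed_{k(x)}\cG_x\le g-1$.
\end{lemma}

\begin{proof}
If $x$ is hyperelliptic, then $\cG_x$ is a residual gerbe of the closed substack $\cH_g$. We have seen that $\cH_g$ has a faithful bundle of rank at most $3\le g-1$, so Lemma~\ref{l.bounds}(a) applies.

Otherwise the canonical map is an embedding, so the automorphism group acts faithfully on the projectivized Hodge space. In the projectivized Hodge bundle over $\cG_x$, the locus of trivial stabilizers is then a non-empty algebraic space of dimension $g-1$ over $k(x)$. Every field-valued point of $\cG_x$ lifts to it, because rational points are dense in a projective space.
\end{proof}

For a smooth projective curve $P$ over a field $M$, let
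\[
\delta\colon\Pic_{P/M}(M)\longrightarrow\Br M
\]
be the homomorphism that obstructs representing a class by a line bundle. We use the following result of Fakhruddin, which is the case $m=2$, $n=2^b$ of \cite[Proposition 9.6]{BRV}.

\begin{proposition}[Fakhruddin]\label{p.F}
Let $b\ge1$. There exist an extension $M/k$, a curve $P$ of genus $1$ over $M$, and an element $\sigma\in\Pic_{P/M}(M)$ of order $2$, such that $\delta(\sigma)$ has index $2^b$ and $P$ has a point over an extension of $M$ of degree $2^b$.
\end{proposition}

Let $\cY_g$ be the stack of pairs $(C,\iota)$, where $C$ is a smooth curve of genus $g$ and $\iota$ is an involution with quotient of genus $1$. It is smooth of dimension $2g-2$, and $\iota$ generates a central subgroup $\mu_2$ of each automorphism group. The forgetful morphism $\cY_g\to\cM_g$ is finite and representable.

\begin{lemma}\label{l.R}
There exist an extension $M/k$, a $\mu_2$-gerbe $\cR$ of index $2^b$ over $M$, and a morphism $\cR\to\cY_g$ that sends $-1\in\mu_2$ to $\iota$.
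\end{lemma}

\begin{proof}
If $b\ge1$, take $M$, $P$ and $\sigma$ from Proposition~\ref{p.F}. If $b=0$, let $M=k$, let $P$ be an elliptic curve, and let $\sigma=0$. Since $2^b$ divides $g-1$, there is a divisor $D$ of degree $g-1$ on $P$. Put $\lambda=\sigma+[D]$, and choose a reduced divisor $B\in|2D|$.

Let $\cR$ be the stack over $M$ of line bundles $N$ on $P$ of class $\lambda$, together with an isomorphism $N^{\otimes2}\simeq\cO_P(B)$. Since $2\lambda=[B]$, this is a $\mu_2$-gerbe. Its Brauer class is $\delta(\lambda)=\delta(\sigma)$, which has index $2^b$.

An object of $\cR$ defines a double cover $\Spec_P(\cO_P\oplus N^{-1})$ of $P$ branched along $B$. This cover has genus $g$, and $-1\in\mu_2$ acts on it as the covering involution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.smooth}(a)]
The upper bound follows from Lemma~\ref{l.gminus1} and Theorem~\ref{t.formula}.

For the lower bound, let $x$ be the image of $\cR$ in $\cM_g$. The morphism $\cR\to\cM_g$ factors through $\cG_x$. It induces an embedding $k(x)\subset M$ and a finite representable morphism $\cR\to(\cG_x)_M$. By (F1), (F2) and (F3),
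\[
\ed_{k(x)}\cG_x\ge\ed_M(\cG_x)_M\ge\ed_M\cR=2^b .
\]
Apply Theorem~\ref{t.formula} once more.
\end{proof}

\begin{lemma}\label{l.biell}
Let $g\ge6$. The bielliptic locus in $\cM_g$ is irreducible of dimension $2g-2$. The residual gerbe at its generic point is a $\mu_2$-gerbe of index $2^b$.
\end{lemma}

\begin{proof}
Geometrically, a point of $\cY_g$ is given by an elliptic curve $E$, a line bundle $N$ of degree $g-1$, and a reduced divisor $B\in|N^{\otimes2}|$. After a translation, $N\simeq\cO_E((g-1)\cdot0)$. So $\cY_g$ is dominated by an open substack of a vector bundle over $\cM_{1,1}$, and is irreducible.

By the Castelnuovo--Severi inequality, a curve of genus at least $6$ has at most one bielliptic involution. Hence the generic gerbe of $\cY_g$ is the residual gerbe in question. A general $B$ is preserved by no non-trivial automorphism of the curve $E$. So this gerbe is banded by $\mu_2$, and its index is a power of $2$. The anti-invariant part of the Hodge bundle has weight one and rank $g-1$. The index therefore divides $2^b$.

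Conversely, take a weight one bundle of rank $m$ on the generic gerbe. Extend it to a coherent sheaf of weight one on $\cY_g$. Since $\cY_g$ is smooth, this sheaf is a perfect complex of rank $m$. The cohomology sheaves of its derived pullback to $\cR$ are weight one bundles, so their ranks are divisible by $2^b$. The alternating sum of these ranks is $m$. Thus $2^b$ divides $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.smooth}(b)]
By \eqref{e.point}, the largest essential dimension of a curve with moduli point $x$ is
\[
m(x)=\trdeg_kk(x)+\ed_{k(x)}\cG_x .
\]
If the automorphism group at $x$ is trivial, then $m(x)=\trdeg_kk(x)<3g-3$. If $x$ is hyperelliptic, then $m(x)\le\ed\cH_g\le2g+1<3g-3$.

In the remaining case there is an automorphism of prime order $p$, with quotient of genus $h$ and with $\beta$ branch points. Then
\[
2g-2=p(2h-2)+\beta(p-1),\qquad \trdeg_kk(x)\le3h-3+\beta .
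\]
For $p\ge3$ the first equation gives $3h-3+\beta\le g-1$. For $p=2$ it gives $3h-3+\beta=2g-1-h$, and here $h\ge1$. Hence $\trdeg_kk(x)\le2g-2$, with equality only at the generic point of the bielliptic locus.

By Lemma~\ref{l.gminus1}, $m(x)<3g-3$ unless $x$ is that point. At that point $m(x)=2g-2+2^b$, by Lemma~\ref{l.biell} and (F3). This equals $3g-3$ exactly when $g-1=2^b$.
\end{proof}

\section{Semistable vector bundles}

Let $k$ be algebraically closed, and let $C$ be a smooth projective curve of genus $g\ge2$. Put $h=\gcd(r,d)$ and $\mu=d/r$. The stack $\Bun_{r,d}$ is smooth of pure dimension $(g-1)r^2$.

Weight one bundles of rank $h$ near the generic point of this stack were used by King and Schofield \cite{KS} and by Hoffmann \cite{Hoffmann}. We need such a bundle, faithful in addition, at every point.

\begin{proposition}\label{p.rankh}
Every residual gerbe $\cG_x$ of $\Bun_{r,d}$ carries a faithful vector bundle of rank $h$.
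\end{proposition}

\begin{proof}
Choose $\rho\ge1$ with $\rho d\equiv h\pmod r$. Let $F$ be a direct sum of $\rho$ line bundles on $C$, each of degree greater than $2g-2-\mu$. By Riemann--Roch, a bundle $E$ of rank $r$ and degree $d$ satisfies $\chi(E\otimes F)=h+Nr$ for some integer $N$. Taking the degrees large, we may assume $N\ge0$. Fix a point $p\in C(k)$.

On the abelian category of semistable bundles of slope $\mu$, over any extension of $k$, consider the functors
\[
\omega_1(E')=H^0(E'\otimes F),\qquad \omega_2(E')=(E'|_p)^{\oplus N}.
\]
Both are exact, because $H^1(E'\otimes F)=0$. For $E'\neq0$ we have
\begin{equation}\label{e.diff}
\dim\omega_1(E')-\dim\omega_2(E')=\frac hr\operatorname{rank}E'>0 .
\end{equation}
These functors define vector bundles $\cW_1$ and $\cW_2$ on $\Bun_{r,d}$.

Let $E$ be an object of $\cG_x$ over an algebraically closed field $\Omega$, and put $A=\End E$. The subquotients of the sums $E^{\oplus m}$ form an abelian category. It is equivalent to the category of finite modules over a finite-dimensional $\Omega$-algebra \cite[Lemma 2.13]{DMilne}.

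An exact linear functor $\omega$ from this category to finite-dimensional vector spaces is represented by a projective object. In that object, the projective cover of a simple object $S$ occurs with multiplicity $\dim\omega(S)$. By \eqref{e.diff} we therefore have
\[
\omega_1\simeq\omega_2\oplus\omega_3 ,
\]
where $\omega_3$ is exact and non-zero on every simple object. Such a functor is faithful. So $\omega_3(E)$ is a faithful $A$-module of dimension $h$.

It remains to descend this module to $\cG_x$. The group $\Aut E=A^\times$ spans $A$, so flat base change gives
\[
\Hom_{\cG_x}(\cW_2,\cW_1)\otimes_{k(x)}\Omega=\Hom_A\bigl(\omega_2(E),\omega_1(E)\bigr).
\]
The split injections of $A$-modules form a non-empty open subset of the right-hand side. Since $k(x)$ is infinite, this subset contains a homomorphism $\cW_2\to\cW_1$ defined on $\cG_x$. By the Krull--Schmidt theorem, its cokernel has geometric fiber isomorphic to $\omega_3(E)$. This cokernel is the required bundle.
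\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.bun}]
Let $x$ be any point, and let $Z\to\cG_x$ be the frame bundle of the vector bundle of Proposition~\ref{p.rankh}. That bundle is faithful, so $Z$ is an algebraic space. Its dimension over $k(x)$ is $h^2-a(x)$. Every field-valued point of $\cG_x$ lifts to $Z$. Hence
\[
a(x)+\ed_{k(x)}\cG_x\le h^2 .
\]

Now let $E_0$ be a stable bundle of rank $r/h$ and degree $d/h$, and let $x$ be the point given by $E_0^{\oplus h}$. Its automorphism group is $\GL_h$, so $a(x)=h^2$ and equality holds. Theorem~\ref{t.formula} gives $\edh\Bun_{r,d}=(g-1)r^2+h^2$.
\end{proof}

\end{document}
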